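\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,times}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\PB}{\Pi_{\mathcal{B}}}
\newcommand{\PM}{\Pi_{\mathcal{M}}}
\newcommand{\SG}{\textup{(SG)}}
\newcommand{\SGp}{\textup{(SG+)}}
\title{Posterior Contraction, Prior Mass, and a Doubly Robust Bernstein-von Mises Theorem for the Partially Linear Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
I show that, in the Robinson parametrization of the partially linear model, contraction of the nuisance posterior is by itself enough for a semiparametric Bernstein-von Mises theorem. With subgaussian errors, the empirical process condition of \citet{walker} can be dropped for every prior. If the errors of the two equations are also independent, his requirement that both nuisance rates be $o(n^{-1/4})$ weakens to the requirement that their product be $o(n^{-1/2})$. With $p$ moments, contraction at rate $o(n^{-1/4-1/(2p)})$ suffices. Counterexamples show that these exponents are sharp, the last for $p\geq4$. I then combine two arbitrary priors into a data-independent joint prior whose posterior, under inflated working variances, is rate doubly robust given prior mass conditions alone. For Gaussian outcome errors its credible intervals are asymptotically exact and efficient, with no pilot estimator, sample splitting, or posterior correction.
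\end{abstract}

\section{Introduction}
\subsection{Overview}
The subject of this paper is the marginal posterior of the scalar coefficient in the partially linear model
\begin{align}\label{eq:model}
Y=X\beta_0+\eta_0(W)+U,\qquad X=m_{02}(W)+V,
\end{align}
where $E[U|X,W]=0$ and $E[V|W]=0$. \citet{walker} works with the form $Y=m_{01}(W)+(X-m_{02}(W))\beta_0+U$ of \citet{robinson}, in which $m_{01}=\eta_0+\beta_0m_{02}$. He combines a Gaussian quasi-likelihood with independent priors for $\beta$ and $m=(m_1,m_2)$, and proves that the posterior of $\beta$ is asymptotically normal and centered at an efficient estimator. His Theorem 1 has two substantive conditions. The posteriors of $m_1$ and $m_2$ must both contract faster than $n^{-1/4}$, and two multiplier empirical processes must vanish uniformly over sets that carry the posterior. The first condition prevents an easy nuisance function from compensating for a hard one. The second is checked through entropy integrals, one prior at a time.

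My first result, Theorem \ref{thm:main}, removes the second condition and weakens the first, for the same likelihood and for arbitrary nuisance priors. Suppose that the posterior recovers $\eta_0$ at rate $a_n\to0$ and $m_{02}$ at rate $b_n\to0$. If $U$ and $V$ are subgaussian and independent given $W$, or if each is merely subgaussian conditionally on the other, the Bernstein-von Mises theorem holds as soon as
\begin{align}\label{eq:product}
a_nb_n=o(n^{-1/2}).
\end{align}
The theorem also gives the conditions that replace (\ref{eq:product}) under general subgaussian errors and under polynomial moments. It contains Walker's Theorem 1, and Proposition \ref{prop:sharp} shows that its rate conditions are sharp.

Condition (\ref{eq:product}) is useful only if a joint posterior can learn the two functions at different rates. This is not automatic, since the outcome equation contains $m_2$ and can pull it away from $m_{02}$. My second result, Theorem \ref{thm:dr}, solves this problem through the prior. From any prior for $\eta_0$ and any prior for $m_{02}$, I build a joint prior for $m$ under which the Bernstein-von Mises theorem follows from (\ref{eq:product}), with $a_n$ and $b_n$ now determined by the \emph{prior} mass near the two true functions. There is no entropy, sieve, testing, or prior invariance condition to verify. The working variances must exceed the subgaussian variance proxies. For Gaussian $U$, the excess in the outcome equation may vanish, and then ordinary credible intervals have exact asymptotic coverage.

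The results answer three questions left open by \citet{walker}. His Mat\'{e}rn example holds without Gaussian errors, rate-adaptive priors satisfy the theorem, and so do shrinkage priors in high-dimensional linear models. They also enlarge the admissible smoothness range. In dimension $d_w$, one prior works for all H\"{o}lder exponents with $\alpha_1+\alpha_2>d_w/2$, where Walker's examples need $\min\{\alpha_1,\alpha_2\}>d_w/2$. The same prior allows each nuisance function an additional sparse high-dimensional component.

\subsection{Related Literature}
Three lines of work bear on this paper. The first is Bernstein-von Mises theory for semiparametric models. \citet{castillo} identifies the role of prior invariance, and \citet{bickel}, \citet{yangcheng}, and \citet{xie} treat the original parametrization of (\ref{eq:model}). The closest paper is \citet{walker}, whose model and normal limit I keep. \citet{ditraglia} verify his assumptions in a linear model of growing dimension. \citet{hahn18} use the same parametrization with shrinkage priors, and \citet{yang19} proves posterior normality for one coordinate of a sparse regression. \citet{rosa} obtains quantitative theorems by Stein's method, under differential conditions on the prior.

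The second line is Bayesian double robustness. \citet{ray} add to the outcome prior a random multiple of an estimated inverse propensity score, and \citet{hahn20} use the estimated score as a regressor. One term of my prior is modeled on these proposals. \citet{breunig} prove a Bernstein-von Mises theorem for the average treatment effect under a product rate. They use pilot estimators from an auxiliary sample, a correction of the posterior draws, and a stochastic equicontinuity condition. \citet{yiu} also correct the posterior, while \citet{javurek} use cross-fitted orthogonal losses. Those papers cover estimands that I do not. Feedback from the outcome model is a known obstacle to double robustness in joint Bayesian models \citep{zigler,saarela}, and the usual remedy is to cut it \citep{mccandless}. As far as I know, Theorem \ref{thm:dr} is the first product-rate theorem that takes arbitrary nuisance priors as inputs and uses only a data-independent prior and Bayes' rule.

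The third line is frequentist. \citet{chernozhukov} reach (\ref{eq:product}) by cross-fitting, and \citet{chen} replace sample splitting by a stability assumption on the learners. The threshold $\alpha_1+\alpha_2>d_w/2$ goes back to the series estimator of \citet{donald}. \citet{guetal}, \citet{gu}, and \citet{hu} refine the product rate by separating approximation error from stochastic error, a point to which Section \ref{sec:sharp} returns.

Several tools are borrowed. The change of measure in Lemma \ref{lem:tilt} is related to PAC-Bayesian and information bounds \citep{catoni,russo}. The lower bound for normalizing constants and the testing argument follow \citet{ggv}. That prior mass alone controls the contraction of tempered posteriors is known from \citet{zhang} and \citet{bpy}, and \citet{lhuillier} study semiparametric inference with such posteriors.

\subsection{Outline of Paper}
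Section \ref{sec:setup} describes the data and the posterior. Section \ref{sec:bvm} states the two theorems and applies them. Section \ref{sec:discussion} explains the arguments and shows that the conditions are sharp, and Section \ref{sec:conclusion} concludes. The Appendix contains the proofs.

\section{Data Generating Process and Bayesian Inference}\label{sec:setup}
\subsection{Data Generating Process}
I condition on the controls $w_1,\dots,w_n$ and identify a function of $w$ with its vector of values at these points. From now on $Y,X,U,V,\eta_0$, and $m_{02}$ are vectors in $\R^n$ that satisfy (\ref{eq:model}), and $P_0$ is the law of the data. The design, the true parameters, and the error distributions may all change with $n$.

\begin{assumption}\label{as:dgp}
The pairs $(U_i,V_i)$ are independent across $i$, and there are constants $0<\underline c\leq\overline c<\infty$ such that, for all large $n$:
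\begin{enumerate}
\item $E[V_i]=0$, $E[U_i|V_i]=0$, and $E[U_i^2|V_i]\leq\overline c$ for every $i$.
\item $n^{-1}\sum_iE[V_i^2]\geq\underline c$ and $n^{-1}\sum_iE[V_i^4]\leq\overline c$.
\end{enumerate}
\end{assumption}

By the strong law, Assumption 1 of \citet{walker} implies this assumption for almost every sequence of controls. I require neither homoskedasticity nor a density, so $X$ may be binary. Some results use one of two tail conditions, in which $\kappa_1,\kappa_2>0$ are constants and the inequalities hold for all $i$ and all $x\in\R$:
\begin{align*}
\SG\qquad &E[e^{xU_i}|V_i]\leq e^{\kappa_1^2x^2/2}\quad\text{and}\quad E[e^{xV_i}]\leq e^{\kappa_2^2x^2/2},\\
\SGp\qquad &E[e^{xU_i}|V_i]\leq e^{\kappa_1^2x^2/2}\quad\text{and}\quad E[e^{xV_i}|U_i]\leq e^{\kappa_2^2x^2/2}.
\end{align*}
The second is stronger and implies $E[V_i|U_i]=0$. The two coincide when $U_i$ and $V_i$ are independent.

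\subsection{Bayesian Inference}
I use the sampling model of \citet{walker},
\begin{align}\label{eq:sampling}
Y|X,\beta,m\sim\mathcal N\big(m_1+\beta(X-m_2),\sigma_1^2I_n\big),\qquad X|\beta,m\sim\mathcal N(m_2,\sigma_2^2I_n).
\end{align}
The working variances $\sigma_1^2$ and $\sigma_2^2$ are nonrandom. They may depend on $n$ but stay bounded away from zero and infinity. Walker sets $\sigma_1^2$ equal to the variance $\sigma_{01}^2$ of $U_i$ and leaves $\sigma_2^2$ arbitrary. The prior for $(\beta,m)$ is $\Pi=\PB\otimes\PM$, where $\PM$ is any probability measure on $\R^{2n}$.

I also allow unpenalized regressors. Let $\mathcal S_n\subset\R^n$ be a nonrandom subspace of dimension $k_n$, and add to each of $m_1$ and $m_2$ in (\ref{eq:sampling}) an element of $\mathcal S_n$ with a flat prior. Let $M_n$ be the projection onto the orthogonal complement of $\mathcal S_n$, and write
\[
\ip xy=x'M_ny,\qquad\|x\|^2=\ip xx,\qquad\|x\|_n=\|x\|/\sqrt n .
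\]
For pairs of vectors the inner products are added. Integrating out the flat component of $m_1$ and then that of $m_2$ shows that the posterior $\Pi(\cdot|Y,X)$ is proportional to $L_n\,d\Pi$, where
\begin{align}\label{eq:lik}
L_n(\beta,m)=\exp\left(-\frac{\|Y-m_1-\beta(X-m_2)\|^2}{2\sigma_1^2}-\frac{\|X-m_2\|^2}{2\sigma_2^2}\right).
\end{align}
The choice $k_n=0$ gives Walker's posterior, and $\|\cdot\|_n$ is then the empirical $L^2$ norm.

\begin{assumption}\label{as:prior}
The following hold:
\begin{enumerate}
\item $\beta_0$ lies in a fixed compact set. The prior $\PB$ does not depend on $n$ and has a continuous positive density $\pi_{\mathcal B}$ on a neighborhood of that set.
\item $k_n=o(n)$.
\end{enumerate}
\end{assumption}

Let $Q$ be the joint law obtained by drawing the data from $P_0$ and then $(\beta,m)$ from the posterior, and let $O_Q$ and $o_Q$ denote stochastic orders under $Q$. An event has $Q$-probability tending to zero exactly when its posterior probability tends to zero in $P_0$-probability. An $O_Q$ statement is therefore a contraction rate in the usual sense.

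\section{Bernstein-von Mises Theorem}\label{sec:bvm}
Define the oracle estimator $\hat\beta_n=\beta_0+\sum_iU_iV_i/\sum_iV_i^2$. The conclusion sought throughout is
\begin{align}\label{eq:bvm}
\left\|\Pi(\beta\in\cdot\,|Y,X)-\mathcal N\left(\hat\beta_n,\frac{\sigma_1^2}{\sum_iV_i^2}\right)\right\|_{TV}\overset{P_0}{\longrightarrow}0 .
\end{align}
When $\sigma_1=\sigma_{01}$, this is the conclusion of Theorem 1 of \citet{walker}. Under i.i.d.\ sampling and homoskedasticity, $\hat\beta_n$ is efficient.

\subsection{General Theorem}
The errors in the two nuisance functions are
\[
f=m_1-\beta_0m_2-\eta_0,\qquad g=m_2-m_{02}.
\]
\begin{assumption}\label{as:rates}
There are $a_n\to0$ and $b_n\to0$ such that $\|f\|_n=O_Q(a_n)$ and $\|g\|_n=O_Q(b_n)$.
\end{assumption}

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:dgp}--\ref{as:rates}, each of the following implies (\ref{eq:bvm}):
\begin{enumerate}
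\item \SGp\ holds and $a_nb_n=o(n^{-1/2})$.
\item \SG\ holds and $a_n(a_n+b_n)=o(n^{-1/2})$.
\item For some $p>2$, $n^{-1}\sum_iE[|U_i|^p+|V_i|^p]=O(1)$ and $a_n+b_n=o(n^{-1/4-1/(2p)})$.
\item $\ip Ug+\ip Vf=o_Q(\sqrt n)$ and $a_nb_n=o(n^{-1/2})$.
\end{enumerate}
Moreover, Assumptions \ref{as:dgp}--\ref{as:rates} and \SGp\ imply $\beta-\beta_0=O_Q(n^{-1/2}+a_nb_n)$ with no further rate restriction.
\end{theorem}

\begin{remark}[Relation to Walker's Theorem]
Take $k_n=0$. Walker's Assumption 3 gives Assumption \ref{as:rates} with $a_n=b_n=o(n^{-1/4})$. The two processes in his Assumption 4 add up to $n^{-1/2}(\ip Ug+\ip Vf)$. Hence Part 4 contains his Theorem 1. Part 2 shows that his Assumption 4 can be deleted under \SG, whatever the prior. Parts 1, 2, and 4 allow $m_{02}$ to be learned more slowly than $n^{-1/4}$, and Parts 1 and 4 allow this for either function.
\end{remark}

Let $c_n(u)$ be the $u$-quantile of the posterior of $\beta$. The next result translates (\ref{eq:bvm}) into coverage. Its rescaling, which matters only if $\sigma_1$ does not tend to $\sigma_{01}$, is the device of \citet{lhuillier}.

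\begin{corollary}\label{cor:coverage}
Suppose that Assumption \ref{as:dgp} and (\ref{eq:bvm}) hold, that $E[U_i^2|V_i]=\sigma_{01}^2$ for a constant $\sigma_{01}>0$, and that $E[|U_i|^3|V_i]$ is uniformly bounded. Then $c_n(1/2)=\hat\beta_n+o_{P_0}(n^{-1/2})$, and for $\alpha\in(0,1)$ the interval with endpoints
\[
c_n(1/2)+\frac{\sigma_{01}}{\sigma_1}\big(c_n(u)-c_n(1/2)\big),\qquad u\in\{\alpha/2,1-\alpha/2\},
\]
covers $\beta_0$ with probability tending to $1-\alpha$. If $\sigma_1\to\sigma_{01}$, so does $[c_n(\alpha/2),c_n(1-\alpha/2)]$.
\end{corollary}

\subsection{A Doubly Robust Prior}
Let $\Pi_\eta$ and $\Pi_2$ be arbitrary priors on $\R^n$, intended for $\eta_0$ and $m_{02}$. Draw independently $\tilde\eta\sim\Pi_\eta$, functions $\phi_0,\phi_1,\ldots\sim\Pi_2$, scalars $\lambda_0,\lambda_1,\ldots$ with density $\pi_\lambda(x)=e^{-|x|}/2$, and an integer $N$ with $P(N=k)=2^{-k-1}$ for $k\geq0$. Let $\PM$ be the law of
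\begin{align}\label{eq:prior}
m_2=\phi_0,\qquad m_1=\tilde\eta+\lambda_0m_2+\sum_{j=1}^N\lambda_j\phi_j .
\end{align}
The sum has one term on average. This prior does not involve $(Y,X)$, and $\beta$ remains independent of $m$.

\begin{assumption}\label{as:variance}
\SG\ holds, $\sigma_2\geq2\kappa_2$, and $\sigma_1^2\geq\kappa_1^2/(1-\tau_n)$ for some $\tau_n\in(0,1)$.
\end{assumption}

\begin{assumption}\label{as:mass}
There are $\epsilon_{n1},\epsilon_{n2}\geq\sqrt{\log n/n}$ such that, for all large $n$,
\[
\Pi_\eta(\|\tilde\eta-\eta_0\|_n\leq\epsilon_{n1})\geq e^{-n\epsilon_{n1}^2},\qquad
\Pi_2(\|\phi_0-m_{02}\|_n\leq\epsilon_{n2})\geq e^{-n\epsilon_{n2}^2}.
\]
\end{assumption}

\begin{theorem}\label{thm:dr}
Let $\PM$ be given by (\ref{eq:prior}), let $\PB$ have bounded support, and let $\|m_{02}\|_n=O(1)$. Suppose that Assumptions \ref{as:dgp}, \ref{as:prior}, \ref{as:variance}, and \ref{as:mass} hold, and that $a_n=\epsilon_{n1}/\sqrt{\tau_n}$ and $b_n=\epsilon_{n2}$ tend to zero.
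\begin{enumerate}
\item Under \SGp, $\beta-\beta_0=O_Q(n^{-1/2}+a_nb_n)$, and (\ref{eq:bvm}) holds if $a_nb_n=o(n^{-1/2})$.
\item Without \SGp, (\ref{eq:bvm}) holds if $a_n(a_n+b_n)=o(n^{-1/2})$.
\end{enumerate}
\end{theorem}

The construction does not use the two rates, nor any knowledge of which is faster.

\begin{remark}[Working Variances]\label{rem:variance}
Suppose that $U_i|V_i\sim\mathcal N(0,\sigma_{01}^2)$ and the $V_i$ are uniformly subgaussian. Then \SGp\ holds with $\kappa_1=\sigma_{01}$. Take $\tau_n=1/\log n$ and $\sigma_1^2=\sigma_{01}^2/(1-\tau_n)$. Credible intervals are then asymptotically exact and efficient whenever $\epsilon_{n1}\epsilon_{n2}\sqrt{n\log n}\to0$. The same posterior for $\beta$ results from keeping $\sigma_1=\sigma_{01}$ and adding to the prior for $m_1$ an independent Gaussian nugget of vanishing variance. The restriction on $\sigma_2$ costs nothing in (\ref{eq:bvm}), and for binary $X$ the value $\sigma_2=1$ is admissible. If $\kappa_1$ must exceed $\sigma_{01}$, the posterior in Theorem \ref{thm:dr} is correctly centered but too wide by the factor $\sigma_1/\sigma_{01}$, which Corollary \ref{cor:coverage} removes.
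\end{remark}

\subsection{Sufficient Conditions and Examples}
\subsubsection{Priors Without the Construction}
When both functions can be learned faster than $n^{-1/4}$, the construction (\ref{eq:prior}) is unnecessary. Write $m_0=(m_{01},m_{02})$.

\begin{proposition}\label{prop:suff}
Suppose that Assumptions \ref{as:dgp} and \ref{as:prior} hold, that $\PB$ has bounded support, and that
\[
\PM(\|m-m_0\|_n\leq\epsilon_n)\geq e^{-n\epsilon_n^2},\qquad\sqrt{\log n/n}\leq\epsilon_n=o(n^{-1/4}).
\]
Then each of the following implies (\ref{eq:bvm}):
\begin{enumerate}
\item Assumption \ref{as:variance} holds and $\epsilon_n^2/\tau_n=o(n^{-1/2})$.
\item $k_n=0$, $m_1$ and $m_2$ have independent centered Gaussian priors, and $\max_iE[V_i^2]=O(1)$.
\item $k_n=0$ and (\ref{eq:sampling}) is correctly specified. For some $\bar\epsilon_n$ with $\epsilon_n\leq\bar\epsilon_n=o(n^{-1/4})$ and for every $C>0$, there are $K>0$ and sets $\mathcal M_n$ such that, for large $n$, $\PM(\mathcal M_n^c)\leq e^{-Cn\epsilon_n^2}$ and $\mathcal M_n$ is covered by at most $e^{Kn\bar\epsilon_n^2}$ balls of $\|\cdot\|_n$-radius $K\bar\epsilon_n$.
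\end{enumerate}
\end{proposition}

Part 1 applies to any prior with a known small ball estimate, including shrinkage priors in the model of \citet{hahn18}. Parts 2 and 3 need no variance inflation. For Mat\'{e}rn priors, the proof of Proposition 4 of \citet{walker} obtains the required prior mass from \citet{vz11}. Part 2 therefore extends that proposition from Gaussian errors to all errors that satisfy Assumption \ref{as:dgp} and have bounded variances. The conditions in Part 3 are the standard ones for posterior contraction. \citet{dejonge} establish them for hierarchical spline priors and $\alpha$-smooth functions, with rates $n^{-\alpha/(2\alpha+d_w)}$ up to logarithms. When $\alpha>d_w/2$, Part 3 gives the conclusion that Walker conjectured for these rate-adaptive priors.

\subsubsection{Example 1 -- Smooth Plus Sparse Nuisance Functions}
Let $w_i=(w_{i1},w_{i2})\in[0,1]^{d_w}\times[-1,1]^{p_n}$ be arbitrary, with $d_w$ fixed and $p_n\geq n$ (pad with zeros if needed). Suppose that
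\[
\eta_0(w_i)=h_1(w_{i1})+w_{i2}'\theta_1,\qquad m_{02}(w_i)=h_2(w_{i1})+w_{i2}'\theta_2 .
\]
Here $h_j$ lies in a fixed H\"{o}lder ball of order $\alpha_j>0$, and $\theta_j$ has uniformly bounded entries, at most $\ell_j\geq1$ of which are nonzero. Let $\mathcal S_n$ consist of the piecewise polynomials in $w_{i1}$ of degree at most $d_w$ on a regular partition into $\lceil(n/\log n)^{1/d_w}\rceil^{d_w}$ cubes, so that $k_n=O(n/\log n)$. Let $\Pi_\eta=\Pi_2$ be the law of $(w_{i2}'\theta)_{i\leq n}$, where the entries of $\theta$ are independent, equal to zero with probability $1-1/p_n$, and otherwise drawn from $\pi_\lambda$.

\begin{proposition}\label{prop:example}
In this setting, Assumption \ref{as:mass} holds for a large constant $C$ and
\[
\epsilon_{nj}=C\left[\Big(\frac{\log n}{n}\Big)^{\min\{\alpha_j/d_w,\,1/2\}}+\sqrt{\frac{\ell_j\log p_n}{n}}\,\right].
\]
\end{proposition}

Suppose that \SGp\ and the remaining conditions of Theorem \ref{thm:dr} hold, with $\tau_n\geq1/\log n$. This single prior then satisfies (\ref{eq:bvm}) in each of three regimes.
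\begin{enumerate}
\item Both $\ell_j\log p_n$ are $O(\log n)$, and $\alpha_1+\alpha_2>d_w/2$. The flat component does the work here, as the series terms do in \citet{donald}.
\item Both $\alpha_j\geq d_w/2$, and $\ell_1\ell_2\log^2p_n=o(n\tau_n)$. Either regression may have many more than $\sqrt n$ active controls, and the design needs no eigenvalue condition.
\item $\alpha_1<d_w/2\leq\alpha_2$, $\ell_1\log p_n=O(\log n)$, and $\ell_2\log p_n=O(n^\upsilon)$ with $\upsilon<2\alpha_1/d_w$. Multiplying the usual estimation rates of the two functions would require $\upsilon<2\alpha_1/(2\alpha_1+d_w)$.
\end{enumerate}

\subsubsection{Example 2 -- Rescaled Gaussian Process Priors}
Let $w_i\in[0,1]^{d_w}$ and $k_n=0$. Let $\Pi_\eta$ and $\Pi_2$ be the law of a squared exponential Gaussian process whose inverse length scale, raised to the power $d_w$, has a Gamma distribution. By Theorem 3.1 of \citet{vz09}, this prior gives mass at least $e^{-n\epsilon_n^2}$ to the uniform ball of radius $\epsilon_n$ around any fixed $\alpha$-H\"{o}lder function, where $\epsilon_n$ equals $n^{-\alpha/(2\alpha+d_w)}$ up to a logarithmic factor. Let $\eta_0$ and $m_{02}$ be fixed functions with exponents $\alpha_1$ and $\alpha_2$. In the Gaussian setting of Remark \ref{rem:variance}, Theorem \ref{thm:dr} gives (\ref{eq:bvm}) whenever $\sqrt{\alpha_1\alpha_2}>d_w/2$. Here the prior (\ref{eq:prior}) is proper and depends on neither $n$ nor the smoothness.

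\section{Discussion}\label{sec:discussion}
\subsection{Why Theorems \ref{thm:main} and \ref{thm:dr} Work}
Given $m$, the posterior of $\beta$ is nearly normal. To first order, its center differs from $\hat\beta_n$ by $R/\sum_iV_i^2$, where
\begin{align}\label{eq:R}
R=\ip fg-\ip Ug-\ip Vf .
\end{align}
The first term is $O_Q(na_nb_n)$. The other two need only be small at a posterior draw, which is much less than being small uniformly. Fix $\beta=\beta_0$ and $V$. Then $U$ enters the posterior only through the factor $\exp(\ip Uf/\sigma_1^2)$. On the set where $\|f\|_n\leq a_n$, this factor can transmit an amount of information about $U$ of order at most $na_n^2$, however large the set is. A vector $g$ of length $\sqrt nb_n$ that carries this much information satisfies $|\ip Ug|\lesssim na_nb_n$. Under \SGp\ the roles of $U$ and $V$ can be exchanged. The proof must also handle $\beta\neq\beta_0$, where $V$ enters through $f$ as well. It does so by bounding $R$ in terms of $|\beta-\beta_0|$ and solving the resulting inequality.

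The two added terms in (\ref{eq:prior}) have separate jobs. The term $\lambda_0m_2$ makes the prior for $\eta=m_1-\beta m_2$ nearly free of $\beta$, so that a poorly learned $m_2$ is not forced into the outcome regression. The geometric sum protects $m_2$. Its length is memoryless, so the outcome equation can obtain a multiple of one more draw from $\Pi_2$ at the cost of a factor two in prior mass. It therefore gains almost nothing by using $m_2$ for that purpose.

\subsection{Sharpness and Comparison with Frequentist Rates}\label{sec:sharp}
\begin{proposition}\label{prop:sharp}
Let $k_n=0$ and $\sigma_1=\sigma_2=1$. In each case below there are i.i.d.\ errors, with a law free of $n$ and $E[U_i^2|V_i]=1$, and a sequence of priors with $\beta,m_1,m_2$ independent, such that Assumptions \ref{as:dgp}--\ref{as:rates} hold and the distance in (\ref{eq:bvm}) tends to one in probability.
\begin{enumerate}
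\item The errors are independent and Gaussian, and $a_n,b_n\to0$ are any sequences with $\sqrt na_nb_n\to\infty$.
\item \SG\ holds, $g=0$, and $a_n\to0$ is any sequence with $\sqrt na_n^2\to\infty$.
\item For given $q>p\geq4$, the errors are independent with densities and finite $p$th moments, and $a_n=b_n=n^{-1/4-1/(2q)}\log n$.
\end{enumerate}
\end{proposition}

The three parts match Parts 1--3 of Theorem \ref{thm:main}. In particular, under polynomial moments, contraction at rate $o(n^{-1/4})$ is not enough once Walker's Assumption 4 is deleted.

No procedure can improve on the order $\epsilon_{n1}\epsilon_{n2}$ using Assumption \ref{as:mass} alone. This is a structure-agnostic lower bound of the kind introduced by \citet{bkw}, and here it is elementary. Let $k_n=0$, let the errors be independent standard normal, and let $\Pi_\eta$ and $\Pi_2$ be point masses at zero. Put $a=\epsilon_{n1}/2$ and $b=\epsilon_{n2}/2$, and draw independent $z,\tilde z\sim\mathcal N(0,I_n)$. The two random choices
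\[
(\beta_0,\eta_0,m_{02})=(0,az,bz)\qquad\text{and}\qquad(\beta_0,\eta_0,m_{02})=\Big(\frac{ab}{1+b^2},\frac{a\tilde z}{\sqrt{1+b^2}},bz\Big)
\]
satisfy Assumption \ref{as:mass} with probability tending to one. Under both, the pairs $(Y_i,X_i)$ are i.i.d.\ centered normal with variances $1+a^2$ and $1+b^2$ and covariance $ab$, so the two values of $\beta_0$ cannot be distinguished.

More can be done when the error is split into its parts. For a function class with stochastic error $\delta_s$ and approximation errors $\delta_1,\delta_2$, \citet{gu} attains the rate $n^{-1/2}+\delta_1\delta_2+\delta_s^2$. For exactly sparse models this requires less than the second regime of Example 1. My results remove the stochastic error of the linear space $\mathcal S_n$, but I do not obtain this refinement for nonlinear classes.

\section{Conclusion}\label{sec:conclusion}
In the Robinson parametrization, the Bernstein-von Mises theorem is a consequence of posterior contraction, at rates determined by the tails and the dependence of the errors. A joint prior built from any two nuisance priors attains the product rate from prior mass conditions alone. I have treated scalar $X$ and nonrandom working variances, as in Walker's main theorem, and have not extended his appendix on vector $X$ and unknown variance. It remains open whether Theorem \ref{thm:dr} has a version for general subgaussian $U$ that needs no rescaling, and whether (\ref{eq:prior}) has an analogue for the average treatment effect.

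\newpage
\appendix
\section{Proof of Theorem \ref{thm:main}, Corollary \ref{cor:coverage}, and Associated Lemmas}
Throughout, $c$ and $C$ are positive constants free of $n$ that may change between appearances. Vectors that enter only through $\ip\cdot\cdot$ are regarded as elements of the Euclidean space $\R^n/\mathcal S_n$. For random $Z>0$, $O_Q(Z)$ means $Z\cdot O_Q(1)$. Define
\[
t=\beta-\beta_0,\qquad J=1+\sqrt n|t|,\qquad\psi=f-tg .
\]
The residuals in (\ref{eq:lik}) are $U-f-t(V-g)=U-tV-\psi$ and $V-g$. Expanding the squares gives
\begin{align}\label{eq:ratio}
\frac{L_n(\beta,m)}{L_n(\beta_0,m_0)}=\exp\left(\ip U{u_1}+\ip V{u_2}+h_0-\frac{\|\psi\|^2}{2\sigma_1^2}-\frac{\|g\|^2}{2\sigma_2^2}\right),
\end{align}
where
\[
u_1=\frac{\psi}{\sigma_1^2},\qquad u_2=\frac g{\sigma_2^2}-\frac{t\psi}{\sigma_1^2},\qquad h_0=\frac{t\ip UV-t^2\|V\|^2/2}{\sigma_1^2}.
\]
The quantities $J,f,g,\psi,u_1,u_2$ are nonrandom functions of $(\beta,m)$.

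Call a random vector $\xi$ \emph{$\kappa$-subgaussian} if $Ee^{\ip\xi x}\leq e^{\kappa^2\|x\|^2/2}$ for all $x$. By independence across $i$, \SG\ implies that $U$ is $\kappa_1$-subgaussian given $V$, that $V$ is $\kappa_2$-subgaussian, and hence that $(U,V)$ is $\max\{\kappa_1,\kappa_2\}$-subgaussian. Under \SGp, $V$ is also $\kappa_2$-subgaussian given $U$.

\subsection{Proof of Theorem \ref{thm:main}}
The proof rests on three lemmas, which are proved in Appendix \ref{ap:lemmas}. Recall $R$ from (\ref{eq:R}).

\begin{lemma}\label{lem:reduce}
Let Assumptions \ref{as:dgp} and \ref{as:prior} hold.
\begin{enumerate}
\item With probability tending to one, $cn\leq\sum_iV_i^2\leq Cn$. Also $\|V\|^2=\sum_iV_i^2+o_{P_0}(n)$, $\|U\|=O_{P_0}(\sqrt n)$, and $\ip UV=\sum_iU_iV_i+o_{P_0}(\sqrt n)=O_{P_0}(\sqrt n)$.
\item Suppose that $\|f\|+\|g\|=o_Q(\sqrt n)$. Then $J=o_Q(\sqrt n)$ and $J=O_Q(1+|R|/\sqrt n)$. If $R=o_Q(\sqrt n)$, then (\ref{eq:bvm}) holds. If $|R|/\sqrt n\to\infty$ in $Q$-probability, the distance in (\ref{eq:bvm}) tends to one in probability.
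\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:tilt}
Let $\xi$ be $\kappa$-subgaussian in a Euclidean space. Let $\nu$ be a nonrandom finite nonzero measure on a space $\Theta$, and let $u,v,y$ be nonrandom measurable maps from $\Theta$ to that Euclidean space, with $\|u\|\leq r$ and $\|v\|\leq s$ for some $s>0$. Let $\mu$ be the probability measure with $d\mu\propto e^{\ip\xi u+h}d\nu$, where $h$ is a random function such that $\sup_\Theta|h|\leq H$ on an event $\Omega$. Then
\begin{align}\label{eq:tilt1}
E\left[\mathbf 1_\Omega\int e^{\ip\xi y-\kappa^2\|y\|^2}d\mu\right]\leq e^{2H+4\kappa^2r^2}.
\end{align}
Consequently, for $z>5$ and $\rho>0$ with $\rho^2\geq H+\kappa^2r^2$,
\begin{align}\label{eq:tilt2}
E\big[\mathbf 1_\Omega\,\mu(|\ip\xi v|>z\kappa s\rho)\big]\leq2e^{-(z-5)\rho^2}.
\end{align}
\end{lemma}

\begin{lemma}\label{lem:peel}
Let Assumptions \ref{as:dgp} and \ref{as:prior} hold. Suppose that, for nonnegative sequences $r_1,r_2=o(\sqrt n)$,
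\begin{align}\label{eq:star}
\|f\|+\|g\|=o_Q(\sqrt n),\qquad\|f\|=O_Q(r_1+J),\qquad\|g\|=O_Q(r_2+J).
\end{align}
\begin{enumerate}
\item Under \SGp, $R=O_Q((r_1+J)(r_2+J))$.
\item Under \SG, $R=O_Q((r_1+J)(r_1+r_2+J))$.
\item Under the moment condition in Part 3 of Theorem \ref{thm:main}, if $\|f\|+\|g\|=O_Q(r)$ with $1\leq r=o(\sqrt n)$, then $R=O_Q((Tr+J)^2)$, where $T=(\sqrt n/r)^{2/(p+2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part 4 follows from Lemma \ref{lem:reduce}, since $|\ip fg|=O_Q(na_nb_n)$. For the other parts, Assumption \ref{as:rates} gives (\ref{eq:star}) with $r_1=\sqrt na_n$ and $r_2=\sqrt nb_n$. By Lemma \ref{lem:peel},
\[
R=O_Q\big((x_n+J)(y_n+J)\big),
\]
where $(x_n,y_n)=(r_1,r_2)$ in Part 1 and $(x_n,y_n)=(r_1,r_1+r_2)$ in Part 2. In Part 3, take $r=\sqrt n\delta_n$ with $\delta_n=a_n+b_n+n^{-1/2}$. Then $x_n=y_n=Tr$, and $(Tr)^2=n\delta_n^{2p/(p+2)}=o(\sqrt n)$ because $\delta_n=o(n^{-(p+2)/(4p)})$.

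In every case $x_n+y_n+J=o_Q(\sqrt n)$, so $R=O_Q(x_ny_n)+o_Q(\sqrt n)J$. Lemma \ref{lem:reduce} then gives $J\leq O_Q(1+x_ny_n/\sqrt n)+o_Q(1)J$. Moving the last term to the left yields
\[
J=O_Q(1+x_ny_n/\sqrt n).
\]
Under \SGp\ this is the last claim of the theorem. The rate conditions in Parts 1--3 give $x_ny_n=o(\sqrt n)$. Hence $J=O_Q(1)$ and $R=o_Q(\sqrt n)$, and Lemma \ref{lem:reduce} yields (\ref{eq:bvm}).
\end{proof}

For later use, note that Parts 1 and 2 and the last claim used Assumption \ref{as:rates} only through (\ref{eq:star}).

\subsection{Proof of Corollary \ref{cor:coverage}}
\begin{proof}
Let $\Phi$ be the standard normal distribution function. By (\ref{eq:bvm}), the posterior distribution function of $(\sum_iV_i^2)^{1/2}(\beta-\hat\beta_n)/\sigma_1$ converges uniformly to $\Phi$ in probability. Hence, for each $u\in(0,1)$,
\[
c_n(u)=\hat\beta_n+\sigma_1\Phi^{-1}(u)\Big(\sum_iV_i^2\Big)^{-1/2}+o_{P_0}(n^{-1/2}).
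\]
Assumption \ref{as:dgp} gives $\sum_i|V_i|^3/(\sum_iV_i^2)^{3/2}=O_{P_0}(n^{-1/2})$. The Berry-Esseen theorem, applied conditionally on $V$, shows that $(\sum_iV_i^2)^{1/2}(\hat\beta_n-\beta_0)/\sigma_{01}$ converges in law to $\mathcal N(0,1)$. The claims follow.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:reduce}--\ref{lem:peel}}\label{ap:lemmas}
\begin{proof}[Proof of Lemma \ref{lem:reduce}]
\textit{Step 1.} The sum $\sum_iV_i^2$ has mean in $[\underline cn,\sqrt{\overline c}\,n]$ and variance at most $\overline cn$. Let $P=I_n-M_n$. Since $\sum_iP_{ii}^2\leq k_n$, the Cauchy-Schwarz inequality gives
\[
E[V'PV]=\sum_iP_{ii}E[V_i^2]\leq(\overline cnk_n)^{1/2}=o(n).
\]
Moreover, $E[(U'PV)^2|V]\leq\overline c\,V'PV$, $E[(U'V)^2|V]\leq\overline c\,V'V$, and $E[U'U]\leq\overline cn$. This proves Part 1.

\textit{Step 2.} Put $A=\|V-g\|^2$ and $\hat t=(\ip UV+R)/A$. Part 1 and the Cauchy-Schwarz inequality give $A/\sum_iV_i^2=1+o_Q(1)$ and $R=o_Q(n)$, so $\hat t=o_Q(1)$. Let $\varphi$ be the density of $\mathcal N(\hat t,\sigma_1^2/A)$. By prior independence, the law of $t$ given the data and $m$ is proportional to $\varphi(t)\,\PB(\beta_0+dt)$. For a small fixed $e>0$, the facts $\hat t=o_Q(1)$ and $A\asymp n$ and the uniform continuity of $\pi_{\mathcal B}$ near $\beta_0$ give
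\[
\sup_{|t|>e}\varphi(t)+\int_{|t|>e}\varphi(t)\,dt+\int_{|t|\leq e}|\pi_{\mathcal B}(\beta_0+t)-\pi_{\mathcal B}(\beta_0)|\varphi(t)\,dt=o_Q(1).
\]
The unnormalized measure is thus within $o_Q(1)$ of $\pi_{\mathcal B}(\beta_0)\varphi(t)\,dt$ in total variation. As $\pi_{\mathcal B}(\beta_0)\geq c$,
\begin{align}\label{eq:conditional}
\big\|\Pi(t\in\cdot\,|Y,X,m)-\mathcal N(\hat t,\sigma_1^2/A)\big\|_{TV}=o_Q(1).
\end{align}
It follows that $t=\hat t+O_Q(n^{-1/2})=R/A+O_Q(n^{-1/2})$, which gives both bounds on $J$.

If $R=o_Q(\sqrt n)$, then $\hat t=\hat\beta_n-\beta_0+o_Q(n^{-1/2})$. The normal law in (\ref{eq:conditional}) may then be replaced by $\mathcal N(\hat\beta_n-\beta_0,\sigma_1^2/\sum_iV_i^2)$, which does not depend on $m$. Total variation is convex and bounded, so averaging over $m$ proves (\ref{eq:bvm}). If $|R|/\sqrt n\to\infty$, then $\sqrt n|\beta-\hat\beta_n|\to\infty$ in $Q$-probability, while this quantity is tight under the normal law in (\ref{eq:bvm}). The distance then tends to one.
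\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tilt}]
Normalize $\nu$ to a probability measure and let $\bar u=\int u\,d\nu$. On $\Omega$, Jensen's inequality gives $\int e^{\ip\xi u+h}d\nu\geq e^{\ip\xi{\bar u}-H}$, so $d\mu/d\nu\leq e^{2H+\ip\xi{u-\bar u}}$. Since $\|u-\bar u\|\leq2r$, at each point of $\Theta$,
\[
Ee^{\ip\xi{y+u-\bar u}}\leq e^{\kappa^2(\|y\|+2r)^2/2}\leq e^{\kappa^2\|y\|^2+4\kappa^2r^2}.
\]
Fubini's theorem proves (\ref{eq:tilt1}). For (\ref{eq:tilt2}), take $y=\pm\rho v/(\kappa s)$. The integrand in (\ref{eq:tilt1}) exceeds $e^{(z-1)\rho^2}$ wherever $\pm\ip\xi v>z\kappa s\rho$, and the right side of (\ref{eq:tilt1}) is at most $e^{4\rho^2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:peel}]
The term $\ip fg$ obeys each bound by the Cauchy-Schwarz inequality. For the other two terms, Step 1 splits the parameter space into shells, Step 2 treats subgaussian errors, and Step 3 truncates.

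\textit{Step 1.} Fix $K\geq1$. Constants in this proof may depend on $K$ but not on $j$ or $z$. Let $\Omega=\{|\ip UV|\leq K\sqrt n,\ \|V\|^2\leq Kn\}$. For $j\geq0$, let $\rho_{lj}=r_l+2^j$ and define the nonrandom set
\[
\Theta_j=\big\{(\beta,m):2^j\leq J<2^{j+1},\ |t|\leq1,\ \|f\|+\|g\|\leq\sqrt n,\ \|f\|\leq K\rho_{1j},\ \|g\|\leq K\rho_{2j}\big\}.
\]
By (\ref{eq:star}) and Lemma \ref{lem:reduce}, $\liminf_nQ(\Omega,\,(\beta,m)\in\bigcup_j\Theta_j)$ tends to one as $K\to\infty$. On $\Theta_j$,
\[
\|\psi\|\leq\|f\|+\sqrt n|t|\leq C\rho_{1j},\qquad\|t\psi\|\leq|t|(\|f\|+\|g\|)\leq2^{j+1}.
\]
Hence $\|u_1\|\leq C\rho_{1j}$ and $\|u_2\|\leq C\rho_{2j}$. On $\Omega$, also $\sup_{\Theta_j}|h_0|\leq C4^j$.

Discard shells of prior mass zero and let $\mu_j$ be the posterior conditioned on $\Theta_j$. By (\ref{eq:ratio}),
\[
d\mu_j\propto e^{\ip U{u_1}+\ip V{u_2}+h_0}\,d\nu_j
\]
for a nonrandom finite measure $\nu_j$ on $\Theta_j$. Any event $F$ satisfies $Q(\Omega,\,(\beta,m)\in\Theta_j,\,F)\leq E[\mathbf 1_\Omega\mu_j(F)]$. Each use of (\ref{eq:tilt2}) below has $\rho\geq2^j$. The failure probabilities therefore add up to at most $2\sum_je^{-(z-5)4^j}$, which tends to zero as $z\to\infty$, uniformly in $n$. The $O_Q$ bounds follow by choosing first $K$ and then $z$, and using $2^j\leq J$ on $\Theta_j$.

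\textit{Step 2.} Assume \SG. Condition on $V$ and absorb $e^{\ip V{u_2}}$ into $\nu_j$. Apply (\ref{eq:tilt2}) with $\xi=U$, $u=u_1$, $v=g$, $h=h_0$, $s=K\rho_{2j}$, and $\rho=C\rho_{1j}$. This gives
\[
\ip Ug=O_Q\big((r_1+J)(r_2+J)\big).
\]
Under \SGp, condition on $U$ instead and absorb $e^{\ip U{u_1}}$. The choices $\xi=V$, $u=u_2$, $v=f$, $s=K\rho_{1j}$, and $\rho=C\rho_{2j}$ give the same bound for $\ip Vf$, which proves Part 1. Under \SG\ alone, do not condition, and take $\xi=(U,V)$, $u=(u_1,u_2)$, $v=(0,f)$, $s=K\rho_{1j}$, and $\rho=C(\rho_{1j}+\rho_{2j})$. This gives $\ip Vf=O_Q((r_1+J)(r_1+r_2+J))$ and proves Part 2.

\textit{Step 3.} Let $\varepsilon=(U,V)\in\R^{2n}$ and define $\xi_l=\varepsilon_l\mathbf 1\{|\varepsilon_l|\leq T\}-E[\varepsilon_l\mathbf 1\{|\varepsilon_l|\leq T\}]$. The pairs $(\xi_i,\xi_{n+i})$ are independent and centered, with length at most $3T$. By Hoeffding's lemma, $\xi$ is $3T$-subgaussian. Since $T^{p+2}=n/r^2$,
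\[
E\|\varepsilon-\xi\|^2\leq\sum_lE[\varepsilon_l^2\mathbf 1\{|\varepsilon_l|>T\}]\leq CnT^{2-p}=CT^4r^2 .
\]
I may therefore add the condition $\|\varepsilon-\xi\|\leq KT^2r$ to $\Omega$, and the condition $\|f\|+\|g\|\leq Kr$ to $\Theta_j$. Then $u=(u_1,u_2)$ satisfies $\|u\|\leq Cr$ on $\Theta_j$, and $h=h_0+\ip{\varepsilon-\xi}u$ satisfies $|h|\leq C(4^j+T^2r^2)$ on $\Omega$. Apply (\ref{eq:tilt2}) with $v=(g,f)$, $s=Kr$, and $\rho=C(Tr+2^j)$ to obtain $\ip\xi v=O_Q(Tr(Tr+J))$. Finally, $|\ip{\varepsilon-\xi}v|\leq K^2T^2r^2$ and $\ip\varepsilon v=\ip Ug+\ip Vf$. This proves Part 3.
\end{proof}

\section{Proof of Theorem \ref{thm:dr}}
I first record the usual lower bound for a normalizing constant.

\begin{lemma}\label{lem:evidence}
Suppose that $E\ip\xi x^2\leq C\|x\|^2$ for all $x$. Let $\nu$ be a probability measure, $A$ a set, and $u$ a map, all nonrandom, with $\nu(A)\geq e^{-Cs^2}$ and $\|u\|\leq Cs$ on $A$. Then $\int_Ae^{\ip\xi u}d\nu\geq e^{-(C+1)s^2}$ with probability at least $1-C^3/s^2$.
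\end{lemma}
\begin{proof}
Let $\bar u$ be the $\nu$-average of $u$ over $A$. By Jensen's inequality the integral is at least $\nu(A)e^{\ip\xi{\bar u}}$. By Chebyshev's inequality, $P(\ip\xi{\bar u}<-s^2)\leq C^3/s^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dr}]
Put $s_j=\sqrt n\epsilon_{nj}$, $s=s_1+s_2$, $r_1=s_1/\sqrt{\tau_n}$, and $r_2=s_2$. All are $o(\sqrt n)$, and $s_j^2\geq\log n$. The aim is to verify (\ref{eq:star}). Step 1 simplifies the prior and Step 2 bounds the normalizing constant. Step 3 obtains the rate for $f$, and Step 4 the rate for $g$.

\textit{Step 1.} Let $\zeta=\tilde\eta+\sum_{j=1}^N\lambda_j\phi_j$ have law $\Lambda$, and let $\Gamma$ be the law of $\lambda_1\phi_1$. Given $N\geq1$, the variable $N-1$ has the law of $N$. Therefore, with $*$ denoting convolution,
\begin{align}\label{eq:renewal}
\Lambda=\tfrac12\Pi_\eta+\tfrac12\Lambda*\Gamma .
\end{align}
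Put $\gamma=\lambda_0-\beta$ and $\eta=m_1-\beta m_2=\zeta+\gamma m_2$. Let $\PB$ be supported in $[-B,B]$. Given $(\beta,\zeta,m_2)$, the prior density of $\gamma$ is $\pi_\lambda(\gamma+\beta)$, which lies between $e^{-B}\pi_\lambda(\gamma)$ and $e^B\pi_\lambda(\gamma)$.

Let $\Pi^*$ be the prior under which $\beta\sim\PB$, $\zeta\sim\Lambda$, $\gamma\sim\pi_\lambda$, and $m_2\sim\Pi_2$ are independent. Every posterior probability under $\Pi$ is at most $e^{2B}$ times its value under $\Pi^*$. Any $O_Q$ or $o_Q$ bound under $\Pi^*$ thus holds under $\Pi$ as well. I derive the bounds on $f$ and $g$ under $\Pi^*$, and then apply Theorem \ref{thm:main} under $\Pi$.

Let $\Delta=tV+\psi=tX+\eta-\eta_0$. The ratio (\ref{eq:ratio}) equals $L_1L_2$, where
\[
L_1=L_1(\beta,\eta)=\exp\left(\frac{\ip U\Delta}{\sigma_1^2}-\frac{\|\Delta\|^2}{2\sigma_1^2}\right),\qquad
L_2=\exp\left(\frac{\ip Vg}{\sigma_2^2}-\frac{\|g\|^2}{2\sigma_2^2}\right).
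\]
At each parameter value, Assumption \ref{as:variance} gives
\begin{align}\label{eq:moments}
E[L_1|V]\leq e^{-\tau_n\|\Delta\|^2/(2\sigma_1^2)},\qquad E[L_2]\leq e^{-3\|g\|^2/(8\sigma_2^2)},\qquad E[L_2^2]\leq1 .
\end{align}

\textit{Step 2.} Let $D=\int L_1L_2\,d\Pi^*$, $Z_1=\int L_1\,d\Pi^*$, and $Z_2=\int L_2\,d\Pi_2$. I claim that, on an event $\mathcal E$ with $P_0(\mathcal E)\to1$,
\begin{align}\label{eq:denominator}
D\geq\max\big\{e^{-Cs_1^2}Z_2,\ e^{-Cs_2^2}Z_1,\ e^{-Cs^2}\big\}.
\end{align}
For a quantity $x$ that does not depend on $\gamma$,
\[
L_1(\beta,\zeta+\gamma m_2)=L_1(\beta,\zeta)\exp\big(\gamma x-\gamma^2\|m_2\|^2/(2\sigma_1^2)\big).
\]
If $\|g\|\leq\sqrt n$, then $\|m_2\|\leq C\sqrt n$. Integrate over $|\gamma|\leq n^{-1/2}$, using the symmetry of $\pi_\lambda$ and $\cosh(\gamma x)\geq1$. This gives
\begin{align}\label{eq:factor}
D\geq\frac c{\sqrt n}\,Z_0\int_{\|g\|\leq\sqrt n}L_2\,d\Pi_2,\qquad Z_0=\iint L_1(\beta,\zeta)\,d\PB(\beta)\,d\Lambda(\zeta).
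\end{align}
By Lemma \ref{lem:evidence} with $A=\{\|g\|\leq s_2\}$, the integral of $L_2$ in (\ref{eq:factor}) is at least $e^{-Cs_2^2}$ with probability tending to one. By (\ref{eq:moments}), the integral over $\{\|g\|>\sqrt n\}$ has mean at most $e^{-cn}$. Since $s_2^2=o(n)$, with probability tending to one,
\[
D\geq cn^{-1/2}Z_0Z_2\qquad\text{and}\qquad Z_2\geq e^{-Cs_2^2}.
\]

Each term of (\ref{eq:renewal}) yields a lower bound for $Z_0$. Under $\Pi^*$, the pair $(\beta,\eta)$ has law $\PB\otimes(\Lambda*\Gamma)$, so the second term gives
\[
Z_0\geq Z_1/2 .
\]
The first term gives $Z_0\geq\frac12\iint L_1\,d\PB\,d\Pi_\eta$. The set $\{|t|\leq n^{-1/2},\ \|\eta-\eta_0\|\leq s_1\}$ has $\PB\otimes\Pi_\eta$-mass at least $cn^{-1/2}e^{-s_1^2}$. On this set $\|\Delta\|\leq Cs_1$ provided that $\|X\|\leq C\sqrt n$, an event determined by $V$ whose probability tends to one. Lemma \ref{lem:evidence}, applied conditionally on $V$, gives $Z_0\geq e^{-Cs_1^2}$ with probability tending to one. These bounds and $n^{-1/2}\geq e^{-s_j^2}$ prove (\ref{eq:denominator}).

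\textit{Step 3.} Let $z$ be a large constant. The quantities $\Delta$, $L_2$, and $Z_2$ depend on the data only through $V$. The first bounds in (\ref{eq:denominator}) and (\ref{eq:moments}) therefore give
\[
Q(\mathcal E,\,\|\Delta\|>zr_1)\leq e^{Cs_1^2}E\left[\frac1{Z_2}\int_{\|\Delta\|>zr_1}E[L_1|V]\,L_2\,d\Pi^*\right]\leq e^{Cs_1^2-z^2s_1^2/(2\sigma_1^2)}\to0 .
\]
Next let $F=\{\|g\|>zs\}\cup\{|\ip V\psi|>zs\|\psi\|\}$. At each parameter value, (\ref{eq:moments}), the Cauchy-Schwarz inequality, and the subgaussian tail of $\ip V\psi$ give
\[
E[L_1L_2\mathbf 1_F]\leq E[L_2\mathbf 1_F]\leq e^{-3z^2s^2/(8\sigma_2^2)}+\sqrt2\,e^{-z^2s^2/(4\kappa_2^2)}.
\]
By Fubini's theorem and the third bound in (\ref{eq:denominator}), $Q(F)\to0$. Since $s=o(\sqrt n)$ and $\|V\|^2\geq cn$ with probability tending to one,
\[
\|\Delta\|^2=t^2\|V\|^2+2t\ip V\psi+\|\psi\|^2=(1+o_Q(1))\big(t^2\|V\|^2+\|\psi\|^2\big).
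\]
Together with $\|f\|\leq\|\psi\|+|t|\|g\|$, these bounds show that
\begin{align}\label{eq:crude}
\sqrt n|t|+\|\psi\|+\|f\|=O_Q(r_1),\qquad\|g\|=O_Q(s).
\end{align}
As $s\leq r_1+r_2$, Assumption \ref{as:rates} holds with rates $a_n$ and $a_n+b_n$. Part 2 of Theorem \ref{thm:main} now proves Part 2.

\textit{Step 4.} Assume \SGp. Fix $K$ and let $\Omega$ be the event in Step 1 of the proof of Lemma \ref{lem:peel}. For $j\geq0$, define
\[
A_j=\{2^j\leq J<2^{j+1},\ \|\psi\|\leq\sqrt n\},\qquad G_j=\{\|g\|>z(s_2+2^j)\}.
\]
By (\ref{eq:crude}), $Q(\bigcup_jA_j)\to1$. Discard the sets $A_j$ of prior mass zero, and let $\mu_j$ be the probability measure proportional to $\mathbf 1_{A_j}L_1\,d\Pi^*$. Its normalizing constant is at most $Z_1$. On $\mathcal E$, the second bound in (\ref{eq:denominator}) gives
\[
\Pi^*(A_j\cap G_j|Y,X)\leq e^{Cs_2^2}\int_{G_j}L_2\,d\mu_j .
\]
Now condition on $U$. Then $d\mu_j\propto e^{\ip Vu+h_0}d\nu_j$, where $u=-t\psi/\sigma_1^2$ and
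\[
d\nu_j=\mathbf 1_{A_j}\exp\big(\ip U\psi/\sigma_1^2-\|\psi\|^2/(2\sigma_1^2)\big)\,d\Pi^*
\]
does not involve $V$. On $A_j$ we have $\|u\|\leq C2^j$, and $|h_0|\leq C4^j$ on $\Omega$. Put $y=g/\sigma_2^2$. Since $\sigma_2\geq2\kappa_2$,
\[
L_2\leq e^{\ip Vy-\kappa_2^2\|y\|^2}e^{-\|g\|^2/(4\sigma_2^2)}.
\]
Inequality (\ref{eq:tilt1}) therefore gives
\[
Q(\mathcal E\cap\Omega,\,A_j\cap G_j)\leq\exp\left(Cs_2^2+C4^j-\frac{z^2(s_2+2^j)^2}{4\sigma_2^2}\right),
\]
where $C$ may depend on $K$ but not on $j$ or $z$. For large $z$, the sum over $j$ tends to zero as $n\to\infty$. Letting $K\to\infty$ shows that $\|g\|=O_Q(r_2+J)$. With (\ref{eq:crude}), this is (\ref{eq:star}). Part 1 follows from the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Proof of Propositions \ref{prop:suff}, \ref{prop:example}, and \ref{prop:sharp}}
\begin{proof}[Proof of Proposition \ref{prop:suff}]
Let $s=\sqrt n\epsilon_n$, and note that $\|f\|+\|g\|\leq C\|m-m_0\|$. The set $\{|t|\leq n^{-1/2},\ \|m-m_0\|\leq s\}$ has prior mass at least $e^{-Cs^2}$. On it, $\psi,g,u_1,u_2$ have norms at most $Cs$, and $\sup|h_0|=O_{P_0}(1)$. In Parts 1 and 3 the vector $(U,V)$ is subgaussian, so (\ref{eq:ratio}) and Lemma \ref{lem:evidence} give a constant $C_0$ such that
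\begin{align}\label{eq:D2}
P_0\left(\int L_1L_2\,d\Pi\geq e^{-C_0s^2}\right)\to1 .
\end{align}
The three steps below treat the three parts.

\textit{Step 1.} Let $r_1=s/\sqrt{\tau_n}$. By (\ref{eq:moments}), $E\int_{\|\Delta\|>zr_1}L_1L_2\,d\Pi\leq e^{-z^2s^2/(2\sigma_1^2)}$, so (\ref{eq:D2}) gives $\|\Delta\|=O_Q(r_1)$. The rest of Step 3 of the proof of Theorem \ref{thm:dr} uses only (\ref{eq:moments}) and a bound of the form (\ref{eq:D2}), and it yields (\ref{eq:crude}). Apply Part 2 of Theorem \ref{thm:main} with $a_n=\epsilon_n/\sqrt{\tau_n}$ and $b_n=\epsilon_n$.

\textit{Step 2.} Let $\mathbf K$ be the block diagonal prior covariance of $m\in\R^{2n}$. Put $S=\mathbf K(I+\mathbf K)^{-1}=\operatorname{diag}(S_1,S_2)$ and $e=(I+\mathbf K)^{-1}m_0$. The prior mass condition and a Gaussian integral give
\[
e^{-3s^2/2}\leq\int e^{-\|m-m_0\|^2/2}d\PM=\det(I+\mathbf K)^{-1/2}\exp\big(-m_0'(I+\mathbf K)^{-1}m_0/2\big).
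\]
Since $x/(1+x)\leq\log(1+x)$ for $x\geq0$, it follows that $\operatorname{tr}S+\|e\|^2\leq3s^2$.

Let $\mathbf P_\beta$ be the precision matrix of $(Y,X)$ in (\ref{eq:sampling}). Its four $n\times n$ blocks are multiples of $I_n$, and $cI\preceq\mathbf P_\beta\preceq CI$ on the support of $\PB$. Given $\beta$ and the data, $m$ is Gaussian with mean $\Sigma_\beta\mathbf P_\beta(m_0+\varepsilon)$, where $\varepsilon=(U+\beta_0V,V)$, and covariance
\[
\Sigma_\beta=\mathbf K^{1/2}(I+\mathbf K^{1/2}\mathbf P_\beta\mathbf K^{1/2})^{-1}\mathbf K^{1/2}\preceq CS\preceq CI .
\]
The identities $m_0=(I+\mathbf K)e$ and $\Sigma_\beta(I+\mathbf P_\beta\mathbf K)=\mathbf K$ give, under $Q$,
\begin{align}\label{eq:gauss}
m-m_0=-e+\Sigma_\beta(\mathbf P_\beta-I)e+\Sigma_\beta\mathbf P_\beta\varepsilon+\Sigma_\beta^{1/2}\mathbf z,
\end{align}
where $\mathbf z\sim\mathcal N(0,I_{2n})$ is independent of $\beta$ and the data. If both blocks of a vector $x$ are linear combinations of $U$ and $V$ with bounded coefficients, then, uniformly in $\beta$ and in those coefficients,
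\[
x'\Sigma_\beta x\leq C\sum_{l=1}^2(U'S_lU+V'S_lV)=O_{P_0}(s^2),
\]
because the sum has mean at most $C\operatorname{tr}S$. Taking $x=\mathbf P_\beta\varepsilon$ and using (\ref{eq:gauss}) shows that $\|m-m_0\|=O_Q(s)$.

Now take $x=(V,U-\beta_0V)$, for which $x'(m-m_0)=\ip Ug+\ip Vf$. The inner products of $x$ with the first and last terms of (\ref{eq:gauss}) are $O_Q(s)$, by Chebyshev's inequality. Those with the middle terms are $O_Q(s^2)$, by the Cauchy-Schwarz inequality for the form $\Sigma_\beta$. Since $s^2=o(\sqrt n)$, Part 4 of Theorem \ref{thm:main} applies.

\textit{Step 3.} Choose $\mathcal M_n$ and $K$ for $C=C_0+1$. Put $\bar s=\sqrt n\bar\epsilon_n$ and let $z\geq2K$. For each center $\bar m$ of the cover with $\|\bar m-m_0\|\geq z\bar s$, consider the test that rejects when
\[
\ip{(Y,X)-m_0}{\bar m-m_0}>\|\bar m-m_0\|^2/4 .
\]
The statistic is Gaussian with variance at most $C\|\bar m-m_0\|^2$. Its mean is zero under $P_0$, and at least $\|\bar m-m_0\|^2/2$ under any $(\beta,m)$ with $\|m-\bar m\|\leq K\bar s$. Both error probabilities are at most $e^{-cz^2\bar s^2}$. Because $L_1L_2$ is now a true likelihood ratio, (\ref{eq:D2}) and Fubini's theorem give
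\[
Q\big(\|m-m_0\|>(z+K)\bar s\big)\leq o(1)+e^{(K-cz^2)\bar s^2}+e^{C_0s^2}\big(e^{-(C_0+1)s^2}+e^{-cz^2\bar s^2}\big).
\]
For large $z$ this tends to zero. Apply Part 1 of Theorem \ref{thm:main} with $a_n=b_n=\bar\epsilon_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
The seminorm $\|h_j\|_n$ is at most the uniform distance from $h_j$ to the piecewise polynomials. Taylor expansion on each cube bounds it by $C(\log n/n)^{\min\{\alpha_j/d_w,1/2\}}$. Consider the event that $\theta$ has the same support as $\theta_j$ and that each nonzero entry is within $p_n^{-2}$ of its true value. Its prior probability is at least $(1-1/p_n)^{p_n}(cp_n^{-3})^{\ell_j}\geq e^{-C\ell_j\log p_n}$. On this event $\max_i|w_{i2}'(\theta-\theta_j)|\leq1/p_n\leq1/n$. The triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\beta_0=-1$ and let $\PB$ be uniform on $\{|t|\leq1/10\}$. By Lemma \ref{lem:reduce}, it suffices to verify Assumption \ref{as:rates} and to show that $|R|/\sqrt n\to\infty$ in $Q$-probability. The three steps treat the three parts.

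\textit{Step 1.} Let $\PM$ be the point mass at which $f_i=a_n$ and $g_i=b_n$ for all $i$. Then $R=na_nb_n+o_{P_0}(\sqrt n)$.

\textit{Step 2.} Let $V_i$ be a symmetric random sign and $U_i=V_i\chi_i$, where $\chi_i$ is independent of $V_i$ and equals $2$ with probability $1/5$ and $-1/2$ otherwise. Then $E[U_i|V_i]=0$ and $E[U_i^2|V_i]=1$, and \SG\ holds by Hoeffding's lemma. Let $k=\lfloor na_n^2\rfloor$. Under the prior, let $g=0$, let $f_1,\dots,f_k$ be independent symmetric signs, and let the other $f_i$ be zero. Assumption \ref{as:rates} is immediate.

Given $t$ and the data, the variables $V_if_i$, $i\leq k$, are independent signs with means $\tanh(\chi_i-t)\leq\tanh\chi_i+1/10$. Since $E\tanh\chi_i<-0.17$, the law of large numbers gives $R=-\ip Vf\geq k/20$ with $Q$-probability tending to one. By assumption, $k/\sqrt n\to\infty$.

\textit{Step 3.} Let $U_i\sim\mathcal N(0,1)$ be independent of a symmetric $V_i$ with $P_0(|V_i|>x)=(1+x)^{-q}$. Put $T=n^{1/(2q)}$ and $\omega=8(\log n)/T$. Under the prior, let $m_1=m_{01}$, so that $f=g$, and let $g_i=\omega e_i$, where the $e_i$ are independent Bernoulli variables with odds $n^{-4}$.

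Since $\omega\max_i|U_i|=o_{P_0}(1)$, (\ref{eq:ratio}) shows that, given $t$ and the data, the $e_i$ are independent with odds
\[
n^{-4}\exp\big(\omega(1-t+t^2)V_i+o_{P_0}(1)\big),
\]
uniformly in $i$ and $t$. Here $3/4\leq1-t+t^2\leq7/4$. With probability tending to one, the odds are thus at least $n^2/2$ whenever $V_i\geq T$, and at most $2n^{-2}$ whenever $V_i\leq T/7$. A union bound shows that, with $Q$-probability tending to one,
\[
\{i:V_i\geq T\}\subseteq\{i:e_i=1\}\subseteq\{i:V_i>T/7\}.
\]
The sizes of the two outer sets are binomial with means of order $\sqrt n$. Hence $\|f\|_n=\|g\|_n=O_Q(\omega n^{-1/4})$, which is the stated rate. Moreover, $\ip fg$ and $\ip Ug$ are $o_Q(\sqrt n)$, while $\ip Vf\geq c\sqrt n\log n$ with $Q$-probability tending to one. Therefore $|R|/\sqrt n\to\infty$.
\end{proof}
\end{document}
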